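\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathbb M}
\newcommand{\GG}{\mathbb G}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\sg}{\mathsf g}
\newcommand{\sS}{\mathsf S}
\newcommand{\sU}{\mathsf U}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}}
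\newcommand{\suma}{\sum_{a\,(\mathrm{mod}\,c)^*}}
\allowdisplaybreaks

\title[The exact formula for partitions without sequences]{The rate of convergence of the exact formula for partitions without sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exact formula of Bridges and Bringmann for the number of partitions of $n$ without sequences. For every $n$, the error after $N$ terms is $O(N^{-5/6+\e})$, it is $O(N^{-1+\e})$ in mean square, and it is not $o(N^{-1})$. After $\sqrt n$ terms the error is $O(n^{-41/128+\e})$. The proofs use Poincar\'e series of integral and half-integral weight.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p(n)$ count the {\it partitions} of $n$, that is, the ways to write $n$ as an unordered sum of positive integers. Rademacher \cite{Ra} expressed $p(n)$ as a convergent series of Kloosterman sums and Bessel functions. To use such a series, one needs to know the size of its tails. Lehmer \cite{Le} estimated them term by term. Folsom and Masri \cite{FM}, Ahlgren and Andersen \cite{AA}, and Andersen and Wu \cite{AW} later found cancellation between the terms. The coefficients of the mock theta function
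\[
f(q):=\sum_{n\ge0}\frac{q^{n^2}}{(1+q)^2\cdots(1+q^n)^2}
\]
are given by a similar series \cite{BO}, whose tails were bounded by Ahlgren and Dunn \cite{AD}.

Less is known for products of mock theta functions and modular forms. Let $p_2(n)$ be the number of {\it partitions without sequences} of $n$, in which no two parts are consecutive integers. Write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$. Andrews \cite{An} showed that
\[
G(\tau):=\sum_{n\ge0}p_2(n)q^n=\frac14g(\tau)q^{-\frac1{24}}f(q)+g_2(\tau),
\]
where
\[
g(\tau):=\frac{\eta(6\tau)}{\eta(2\tau)\eta(3\tau)},\qquad g_2(\tau):=\frac{3\eta(3\tau)^3}{4\eta(\tau)\eta(2\tau)\eta(6\tau)}.
\]
Let $C_{a,c}$ be the Ford circle at $\frac ac$, oriented clockwise, and set
\[
T_c(n):=\suma\int_{C_{a,c}}G(\tau)e(-n\tau)d\tau,
\]
the star restricting to $\gcd(a,c)=1$. The main theorem of Bridges and Bringmann \cite{BB} is the exact formula
\begin{equation}\label{E:exact}
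p_2(n)=\sum_{c\ge1}T_c(n)\qquad(n\in\N),
\end{equation}
with $T_c(n)$ written in terms of Kloosterman sums and integrals of Bessel functions (see Section \ref{S:CM}). We are concerned with
\[
R(n,N):=p_2(n)-\sum_{c\le N}T_c(n),\qquad R^*(n,N):=\sup_{N'\ge N}|R(n,N')|.
\]

The earlier expansion of Bringmann and Mahlburg \cite{BM} has $\lfloor\sqrt n\rfloor$ terms and error $O(\log n)$. For $N\ge\sqrt n$, the proof in \cite{BB} yields $R(n,N)\ll n^{\frac13}N^{-\frac13+\e}$. Weil's bound, which Mauth \cite{Ma} applied to this series, improves this to $N^{-\frac12+\e}$. All of these estimates treat each $c$ separately.

Let $\theta\le\frac7{64}$ be an admissible exponent towards the Ramanujan conjecture for Maass forms \cite{KS}, and set
\[
\beta:=\max\left(\frac16,\frac18+\frac\theta2\right)\le\frac{23}{128},\qquad \kappa:=\frac{2\pi}{\sqrt3}.
\]

\begin{theorem}\label{T:point}
For $n\in\N$, $N\ge1$, and $\e>0$, we have
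\[
p_2(n)=\sum_{c\le N}T_c(n)+O_\e\left(e^{\frac{\kappa\sqrt n}N}\,\frac{N^{\frac16}+n^\beta}{N}(nN)^\e\right).
\]
In particular $R(n,N)\ll_{n,\e}N^{-\frac56+\e}$ and $R(n,\sqrt n)\ll_\e n^{-\frac{41}{128}+\e}$.
\end{theorem}

The next two theorems give the true exponent in mean square, first for each fixed $n$ and then for $N$ close to $\sqrt n$.

\begin{theorem}\label{T:fixed}
Let $n\in\N$.
\begin{enumerate}
\item For $X\ge\sqrt n$, we have $\displaystyle\frac1X\int_X^{2X}|R(n,N)|^2dN\ll_\e n^{2\beta}X^{-2+\e}$.
\item This mean square is not $o(X^{-2})$ as $X\to\infty$. In particular $\displaystyle\limsup_{N\to\infty}N|R(n,N)|>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:mean}
If $Z\to\infty$ and $N=Z^{\frac12+o(1)}$, then
\[
\Bigg(\frac1Z\sum_{n\le Z}R^*(n,N)^2\Bigg)^{\frac12}=e^{\frac{\kappa\sqrt Z}N}N^{-1+o(1)}.
\]
\end{theorem}

Let $N_0(n)$ be the least $N\in\N$ with $R^*(n,N)<\frac12$. From this point on, rounding any partial sum of \eqref{E:exact} gives $p_2(n)$.

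\begin{corollary}\label{C:terms}
The inequality $N_0(n)\le C\frac{\sqrt n}{\log n}$ holds for all large $n$ if $C=12$, and for almost all $n$ if $C>\frac{4\pi}{\sqrt3}$. It fails for infinitely many $n$ if $C<\frac{4\pi}{\sqrt3}$.
\end{corollary}

\begin{remarks}\leavevmode\newline
(1) The exponents in Theorem \ref{T:point} are those found by Kuznetsov \cite{Ku} and by Sarnak and Tsimerman \cite{ST} for the classical Kloosterman sums $S(1,n;c)$. The new difficulty is that $T_c(n)$ involves about $c$ different Kloosterman sums, with indices as large as $c^2$.\\
(2) We expect that $R(n,N)\ll N^{-1+\e}$ for every $N\ge\sqrt n$, but we do not prove this. It is the analogue of the Linnik--Selberg conjecture, for which Kuznetsov's exponent $\frac16$ is still the record \cite{Log}. For the average of the partial sums over $X\le N\le2X$, Theorem \ref{T:fixed} does give the error $O(n^\beta X^{-1+\e})$.
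\end{remarks}

Like Goldfeld and Sarnak \cite{GS}, we bound sums of Kloosterman sums by the norms of two Poincar\'e series. We place these series on the group, as in \cite{CPS}; see also \cite{GM}. The growing indices are values of a quadratic polynomial, so one of the series factors into a bounded theta function and a Poincar\'e series of half-integral weight and fixed index. This link between quadratic polynomials and half-integral weight is known from \cite{Bl,Sa,TT}.

Section \ref{S:pre} collects transformation laws and facts from spectral theory. We bound individual Kloosterman sums in Section \ref{S:K} and evaluate $T_c(n)$ in Section \ref{S:CM}. The main estimate is proved in Section \ref{S:P}, and the theorems are deduced in Sections \ref{S:up}, \ref{S:low}, and \ref{S:mean}.

\section{Preliminaries}\label{S:pre}

\subsection{Notation}
Let $\MM\subset\GG$ be the metaplectic covers of $\SL_2(\Z)\subset\SL_2(\R)$, acting by the slash operators $|_k$. A matrix $\s=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)$ is lifted using the principal branch of $\sqrt{c\tau+d}$. In a sum over $a\ (\mathrm{mod}\ c)^*$, the letter $\s$ denotes any matrix in $\SL_2(\Z)$ with first column $(a,c)$. We set $\sU:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\sS:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and we write $\Gamma$ both for $\Gamma_0(36)$ and for its preimage in $\MM$. The character $v_\eta$ of $\MM$ is defined by $\eta|_{1/2}\s=v_\eta(\s)\eta$. Finally, $\tau=x+iy$, and $A\lessapprox B$ means that $A\ll_\e(nN)^\e B$ for all $\e>0$.

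\subsection{Modularity of $G$}
Consider the cusp form
\[
\Theta(\tau):=\sum_{r\equiv1\,(\mathrm{mod}\,6)}rq^{\frac{r^2}{24}}=\frac{\eta(\tau)^5}{\eta(2\tau)^2}.
\]
By Zwegers \cite{Zw},
\[
\widehat f(\tau):=q^{-\frac1{24}}f(q)-\frac1{\sqrt3}\int_0^\infty\frac{\overline{\Theta(\tau+it)}}{\sqrt{2y+t}}dt
\]
is one of three functions that $\MM$ permutes, in weight $\frac12$ and up to roots of unity. The holomorphic parts of the other two start with $2q^{\frac13}$. On $\Gamma_0(2)$, the multiplier of $\widehat f$ is that of $1/\Theta$. The eta-quotients $g/\Theta$ and $g_2$ have trivial character on $\Gamma$ by \cite[Theorem 1.64]{On}. Hence $\widehat G:=\frac14g\widehat f+g_2$ is $\Gamma$-invariant.

For $\s\in\MM$, let $g_\s:=g|_{-1/2}\s$ and $\Theta_\s:=\Theta|_{3/2}\s$. Let $G_\s:=\frac14g_\s f_\s+g_2\circ\s$, where $f_\s$ is the holomorphic part of $\widehat f|_{1/2}\s$. Then
\begin{equation}\label{E:exp}
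g_\s=\lambda_\s q^{-m}+\cdots,\qquad G_\s=\alpha_\s q^{-\frac1{36}}+\cdots,\qquad\Theta_\s=\sum_{r\ge1}\epsilon_\s(r)rq^{\frac{r^2}{24}},
\end{equation}
where the dots stand for non-negative powers of $q$, and $\epsilon_\s(r)\ll1$. Here
\[
m=\tfrac1{36},\ \tfrac5{72},\ \tfrac1{12}\qquad\text{for}\qquad\gcd(c,6)=1,\ 2,\ 3,
\]
and $|\lambda_\s|\asymp1$ in these cases, while $\lambda_\s=0$ if $6\mid c$. We have $\alpha_\s=0$ unless $\gcd(c,6)=1$, because for $\gcd(c,6)=2$ the poles of the two summands of $G_\s$ cancel (see \cite{BM} and \cite[Subsection 4.2]{BB}).

The function $y^{\frac34}|\Theta_\s(\tau)|$ is bounded. Both $G_\s$ and $g_\s(\tau)\overline{\Theta_\s(z)}$ depend only on $\Gamma\s$. Since $g\eta$ is a modular function for the principal congruence subgroup of level $144$, the number $\lambda_\s v_\eta(\s)$ depends only on $\s\ (\mathrm{mod}\ 144)$. We also record that
\begin{equation}\label{E:S}
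\alpha_\sS=\frac12,\qquad\lambda_\sS=e^{\frac{\pi i}4},\qquad\Theta_\sS=2e^{-\frac{3\pi i}4}\sum_{r\ge1}(-1)^{r-1}\left(\frac r3\right)rq^{\frac{r^2}6}.
\end{equation}

\begin{lemma}\label{L:trans}
For $c>0$ and $\im(w)>0$, we have
\[
G\left(\frac ac-\frac1{c^2w}\right)=G_\s\left(w-\frac dc\right)-\frac{g_\s\left(w-\frac dc\right)}{4\sqrt3}\int_0^\infty\frac{\overline{\Theta_\s\left(-\frac dc+it\right)}}{\sqrt{t-iw}}dt.
\]
\end{lemma}

\begin{proof}
Let $k_\s(\tau,z):=\frac i{4\sqrt3}g_\s(\tau)\overline{\Theta_\s(z)}(-i(\tau-\overline z))^{-\frac12}$. Then
\[
G_\s(\tau)=\widehat G(\s\tau)+\int_\tau^{i\infty}k_\s(\tau,z)d\overline z,\qquad k_1(\s\tau,\s z)d\overline{\s z}=k_\s(\tau,z)d\overline z.
\]
Thus $G(\s\tau)=G_\s(\tau)-\int_{-d/c}^{i\infty}k_\s(\tau,z)d\overline z$. Now take $\tau=w-\frac dc$.
\end{proof}

\subsection{Spectral theory}
Let $S(c)$ be the Kloosterman sums attached to a subgroup of finite index, a unitary multiplier of weight $0$ or $\frac12$, and two fixed positive indices. Suppose that $s_0\ge\frac12$ and that the Laplacian has no eigenvalue $s(1-s)$ with $s_0<s<1$. By \cite{GS}, $\sum_cS(c)c^{-2s}$ is holomorphic and of polynomial growth for $\re(s)>s_0$. A dyadic partition and Mellin inversion give
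\begin{equation}\label{E:GS}
\sum_{c\ge1}\frac{S(c)}cW(c)\ll(1+C)^{2s_0-1+\e}
\end{equation}
if $W$ is supported on $c\ll C$ and $c^jW^{(j)}(c)\ll_j1$ for $c\ge\frac12$.

Modulo $\pm1$, the group $\Gamma_0(36)$ is conjugate to the principal congruence subgroup of level $6$. It therefore has no eigenvalue in $(0,\frac14)$ \cite{Hu,BLS}, and we may take $s_0=\frac12$ for it.

Let $\CH_n$ be the $n$-th Hecke operator of level $36$, scaled so that the Ramanujan conjecture predicts eigenvalues $O(n^\e)$. On the orthogonal complement of the constants in $L^2(\Gamma\backslash\SL_2(\R))$, we have
\begin{equation}\label{E:Hecke}
\|\CH_n\|\ll n^{\theta+\e}.
\end{equation}
For $\gcd(n,6)=1$ this follows from the spectral decomposition, Deligne's bound, and the definition of $\theta$. For $p\in\{2,3\}$, the bounded operator $\CH_p$ acts on spaces of oldforms at $p$ of dimension at most $3$, with eigenvalues of modulus at most $p^\theta$. Thus $\CH_{p^j}=\CH_p^j$ has norm $O(j^2p^{j\theta})$.

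\section{Kloosterman sums}\label{S:K}

Write $c=c_0c_1$, where $c_0\mid6^\infty$ and $\gcd(c_1,6)=1$, and let $c^\flat:=c_0\gcd(n,c_1)$. This divisor of $c$ takes $O((nX)^\e)$ values for $c\ll X$. Hence
\begin{equation}\label{E:flat}
\sum_{X<c\le X+H}\sqrt{c^\flat}\ll(nX)^\e\left(H+\sqrt X\right)\qquad(H\ll X).
\end{equation}

\begin{lemma}\label{L:Weil}
Let $\mu,\nu\in\frac1{72}\Z$, and let $b:\MM\to\C$ satisfy $b(\s\sU)=e(-\mu)b(\s)$ and $b(\sU\s)=e(\nu)b(\s)$. Suppose that $b$ or $bv_\eta$ factors through $\SL_2(\Z/144\Z)$. Then
\[
\suma b(\s)e\left(\frac{\mu d-\nu a}c\right)\ll_\e\|b\|_\infty c^{\frac12+\e}\sqrt{c_0\gcd(72\mu,72\nu,c_1)}.
\]
\end{lemma}

\begin{proof}
Up to a factor $144^2$, we may sum over all $a,d\ (\mathrm{mod}\ 144c)$ with $ad\equiv1\ (\mathrm{mod}\ c)$. For fixed $c$, the formula for $v_\eta$ in \cite[Chapter 4]{Kn} and quadratic reciprocity show that $v_\eta(\s)$ is $(\frac d{c_1})$ times a function of $\s\ (\mathrm{mod}\ 144)$. Moreover $\s\ (\mathrm{mod}\ 144)$ is determined by $a,d\ (\mathrm{mod}\ 144c_0)$. By the Chinese Remainder Theorem, the sum is the product of a sum with $O(c_0)$ terms and a Kloosterman or Sali\'e sum modulo $c_1$. The bounds of Weil and Sali\'e finish the proof.
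\end{proof}

In the rest of this section and in Section \ref{S:P}, we fix a value of $\gcd(c,6)\in\{1,2,3\}$ and replace $\lambda_\s$ by $0$ for all other $c$. Thus $m$ is constant. Define
\begin{align*}
A_0(c)&:=\suma\alpha_\s e\left(\frac{d}{36c}-\frac{na}c\right),\\
A(c,t)&:=t^{\frac34}\suma\lambda_\s e\left(\frac{md-na}c\right)\overline{\Theta_\s\left(-\frac dc+it\right)}.
\end{align*}

\begin{lemma}\label{L:A}
We have
\[
A_0(c)\ll c^{\frac12+\e}\sqrt{c^\flat},\qquad A(c,t)\ll c^\e\sqrt{c^\flat}\,e^{-\frac t5}\min\left(c^{\frac12}t^{-\frac14},ct^{\frac14}\right).
\]
\end{lemma}

\begin{proof}
Lemma \ref{L:Weil} applies directly to $A_0(c)$. For $A(c,t)$, expand $\Theta_\s$ and apply it with $b(\s)=\lambda_\s\overline{\epsilon_\s(r)}$, $\mu=m+\frac{r^2}{24}$, and $\nu=n$. Since $\sum_rre^{-\pi r^2t/12}\ll t^{-1}e^{-t/5}$, this gives the first term of the minimum. For the second we may assume that $t\le1$. We write
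\[
\Theta_\s\left(-\frac dc+it\right)=(ict)^{-\frac32}\Theta\left(\frac ac+\frac i{c^2t}\right),
\]
expand $\Theta$, and apply Lemma \ref{L:Weil} with $b=\lambda$, $\mu=m$, and $\nu=n+\frac{r^2}{24}$. Here $\gcd(72m,c_1)\le5$.
\end{proof}

From now on, $\CA(c)$ denotes either $A_0(c)$ or
\begin{equation}\label{E:CA}
\int_0^\infty A(c,t)W(t)t^{-\frac34}dt,
\end{equation}
where $W$ is measurable, independent of $c$, and bounded by $1$. By Lemma \ref{L:A},
\begin{equation}\label{E:triv}
\CA(c)\ll c^{\frac12+\e}\sqrt{c^\flat}.
\end{equation}

\section{The Circle Method}\label{S:CM}

For $0<\mu\le\frac1{12}$ and $X\ge0$, let
\begin{equation}\label{E:B}
B(\mu,X):=\sum_{j\ge0}\frac{(4\pi^2\mu)^{j+1}X^j}{j!(j+1)!}=2\pi\sqrt{\frac\mu X}I_1\left(4\pi\sqrt{\mu X}\right)\ll\frac{e^{\kappa\sqrt X}}{(1+X)^{\frac34}}.
\end{equation}
Define
\begin{multline}\label{E:Phi}
\Phi_\s(x,X):=\alpha_\s e\left(-\frac x{36}\right)B\left(\frac1{36},X\right)\\
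-\frac{\lambda_\s e(-mx)}{2\sqrt6}\int_{-\sqrt m}^{\sqrt m}B\left(m-\xi^2,X\right)\int_0^\infty\overline{\Theta_\s(x+it)}e^{-2\pi\xi^2t}dt\,d\xi.
\end{multline}

\begin{lemma}\label{L:T}
Equation \eqref{E:exact} holds, and
\begin{equation}\label{E:T}
T_c(n)=\frac1{c^2}\suma e\left(-\frac{na}c\right)\Phi_\s\left(-\frac dc,\frac n{c^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $C_{a,c}$ by $\tau=\frac ac-\frac1{c^2w}$ with $w\in\R+i$; this reverses the orientation. Insert Lemma \ref{L:trans}, the expansions of $G_\s$ and $g_\s$, and
\[
(t-iw)^{-\frac12}=\sqrt2\int_\R e^{-2\pi\xi^2t}e\left(\xi^2w\right)d\xi.
\]
Everything converges absolutely. Equation \eqref{E:T} follows, since by the Residue Theorem
\begin{equation}\label{E:res}
-\int_{\R+i}e\left(-\mu w+\frac Xw\right)\frac{dw}{w^2}=\begin{cases}B(\mu,X)&\text{if }\mu>0,\\0&\text{if }\mu\le0.\end{cases}
\end{equation}

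Rademacher's path of order $N$ \cite{Ra} uses the part $-\frac{c''}c\le\re(w)\le\frac{c'}c$ of $C_{a,c}$, where $c'\equiv-c''\equiv d\ (\mathrm{mod}\ c)$ and $N-c<c',c''\le N$. Hence
\[
R(n,N)\ll_n\sum_{c\le N}\frac1{cN}\sup_{w,I}\Bigg|\sum_{\substack{a\,(\mathrm{mod}\,c)^*\\d\in I}}e\left(-\frac{na}c\right)G\left(\frac ac-\frac1{c^2w}\right)\Bigg|,
\]
where $w\in\R+i$ and $I$ is an interval modulo $c$. In Lemma \ref{L:trans}, the range $t<\frac1c$ contributes $O(c^{-\frac14})$. The rest is a Fourier series in $\frac dc$ whose coefficients have absolute sum $O(\log(2c))$. Completing the sum and using Lemma \ref{L:Weil}, we find that the supremum is $O_n(c^{\frac34+\e}\sqrt{c^\flat})$. Thus $R(n,N)\to0$.
\end{proof}

By \eqref{E:res}, $T_c(n)$ is the contribution of the principal parts at the cusps $\frac ac$, which is what \cite[Section 4]{BB} computes.\footnote{In \cite[Theorem 1.1]{BB}, $\mathcal K_k(n)/k^2$ should be read as $\mathcal K_k(n)/k$, and the exponent $-3\nu^2-\nu$ in $K_k^{[8]}$ as $-3\nu^2+\nu$, as in Subsection 4.4 there. We included a proof of \eqref{E:exact} so that nothing below depends on this comparison.} By \eqref{E:T}, it is a superposition of the sequences
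\begin{equation}\label{E:super}
c^{-2}B\left(\mu,\frac n{c^2}\right)\CA(c),\qquad0<\mu\le\frac1{12},
\end{equation}
with respect to a finite measure that is independent of $c$ and $n$.

\section{Poincar\'e series}\label{S:P}

\subsection{Norms}
For $x,v\in\R$ and $y>0$, let
\[
[x,y,v]:=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{\frac12}&0\\0&y^{-\frac12}\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix}\in\GG.
\]
Up to a null set, these elements represent $\GG$ modulo its center. The Haar measure is $y^{-2}dx\,dy\,dv$.

Let $N\ge1$ and $\Delta:=(2nN)^\e$. Fix a real $\psi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$ whose moments of orders $1,\dots,J-1$ vanish, where $J>\frac2\e$. Let $\omega$ be bounded and supported in a fixed compact subset of $(0,\infty)$, and let $u\in\R$, $Y>0$, and $D\ge1$. For $(b,\mu)$ equal to $(\lambda,m)$, $(\alpha,\frac1{36})$, or $(1_\Gamma,n)$, set
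\[
F([x,y,v]):=e(-\mu x)y^{iu}\omega\left(\frac yY\right)D\psi(Dv),\qquad P_b(\sg):=\sum_{\s\in\MM/\langle\sU\rangle}b(\s)F\left(\s^{-1}\sg\right),
\]
with $F:=0$ on the rest of $\GG$. Then $P_b$ transforms under $\Gamma$ by a unitary character, and $|P_b|$ has compact support in $\Gamma\backslash\GG$. We write $\|P_b\|$ for its $L^2$-norm and put $C:=\frac1{DY}$.

\begin{lemma}\label{L:norm}\leavevmode
\begin{enumerate}
\item There exists $\delta\in(0,\frac19)$ such that $\|P_\lambda\|^2\ll\frac DY(1+C^{\frac12-2\delta})$. If $C\le1$, then $\|P_\alpha\|^2\ll\frac DY$.
\item If $\omega$ is fixed and smooth, $C\le N^2$, and $T\ge1$, then
\[
\frac1T\int_{T\le1+|u|\le2T}\|P_{1_\Gamma}\|^2du\lessapprox\frac DY\min\left(n^{2\theta},1+\frac C{\sqrt n},1+\frac{\sqrt n}{T^2}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Unfolding gives
\[
\|P_b\|^2=\sum_{\s\in\MM/\langle\sU\rangle}\Lambda(\s)\int_{0\le x\le1}\overline{F(\sg)}F\left(\s^{-1}\sg\right)d\sg,\qquad\Lambda(\s):=\sum_{\gamma\in\Gamma\backslash\MM}\overline{b(\gamma)}b(\gamma\s).
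\]
If $\s^{-1}[x,y,v]=[x',y',v']$, then $\s$ carries the principal branch, and
\[
c=\frac{v-v'}{\sqrt{yy'}},\qquad a=\sqrt{\frac y{y'}}+cx,\qquad d=\sqrt{\frac{y'}y}-cx'.
\]
For $c=0$ only the identity coset contributes, and it gives $O(\frac DY)$. The terms with $c<0$ are conjugate to those with $c>0$. For $c>0$, summing over $a$ in a class modulo $c$ extends the integral to $x\in\R$. We then use $y=Yre^{-s}$, $y'=Yre^s$, and $v$ as variables, and obtain
\begin{equation}\label{E:norm}
\|P_b\|^2=\frac DY\Bigg(O(1)+2\re\sum_{c\ge1}\frac{S_b(c)}c\int_\R W\left(\frac cC,s\right)e^{2ius}e\left(-\frac{2\mu}c\cosh(s)\right)ds\Bigg).
\end{equation}
Here
\begin{align*}
S_b(c)&:=\suma\Lambda(\s)e\left(\frac{\mu(a+d)}c\right),\\
W(z,s)&:=\int_0^\infty\overline{\omega(re^{-s})}\omega(re^s)\int_\R\psi(v)\psi(v-zr)dv\,\frac{dr}{r^2}.
\end{align*}
The function $W$ is supported on $z,s\ll1$ and has bounded derivatives in $z$.

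(1) The claim for $P_\alpha$ is clear from \eqref{E:norm}. The function $\lambda$ is supported on one double coset $\Gamma_0(6)\s_0\langle\sU\rangle$. Thus $S_\lambda(c)$ is a constant times the Kloosterman sum with indices $m,m$ for $\s_0^{-1}\Gamma_0(6)\s_0$ and the weight $\frac12$ multiplier of $1/g_{\s_0}$.

In weight $\frac12$ there are finitely many eigenvalues below $\frac14$. All are at least $\frac3{16}$, and equality requires a holomorphic modular form $h\ne0$ with the multiplier of $1/g$. In the local parameters of $\Gamma_0(6)$, the orders of $g$ at $0,\frac12,\frac13,\infty$ are $-\frac16,-\frac5{24},-\frac16,\frac1{24}$. So $gh$ would be a modular function without poles that vanishes at $\infty$, which is impossible. Hence \eqref{E:GS} applies with some $s_0<\frac34$.

(2) Here $S_b(c)=S(n,n;c)$ if $36\mid c$, and $S_b(c)=0$ otherwise. For $n=1$, the first bound follows from \eqref{E:GS} with $s_0=\frac12$. For general $n$, let $P'$ be the series of index $1$ formed from $\sqrt nF([\frac xn,\frac yn,v])$, so that $\|P'\|^2\lessapprox\frac DY$. For $\Psi\in L^2(\Gamma\backslash\GG)$, the first Fourier coefficient of $\CH_n\Psi$ at $[0,y,v]$ is $\sqrt n$ times the $n$-th coefficient of $\Psi$ at $[0,\frac yn,v]$. Therefore $\langle\Psi,P_{1_\Gamma}\rangle=\langle\CH_n\Psi,P'\rangle$. We take $\Psi=P_{1_\Gamma}$, which is orthogonal to the constants, and use \eqref{E:Hecke} to get the first bound.

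By the second derivative test, the integral in \eqref{E:norm} is $O(\sqrt{c/n})$, uniformly in $u$. Weil's bound then shows that the terms with $c\le C'$ contribute $\lessapprox C'/\sqrt n$. This gives the second bound.

The third bound follows from the first if $T<2\Delta$. Otherwise, majorize the range of $u$ by $\varpi(u/T)$, with a fixed smooth $\varpi\ge0$ of compact support in $\R\setminus\{0\}$. The terms with $c\le\Delta n/T^2$ contribute $\lessapprox\sqrt n/T^2$, as just shown. For larger $c$, averaging over $u$ turns the integral in \eqref{E:norm} into
\[
\frac1T\int_\R\check\varpi(s)W\left(\frac cC,\frac sT\right)e\left(-\frac{2n}c\cosh\left(\frac sT\right)\right)ds,\qquad\check\varpi(s):=\int_\R\varpi(u)e^{2ius}du.
\]
All moments of the Schwartz function $\check\varpi$ vanish. The product of the other two factors has $j$-th derivative $O_j(\Delta^{-j/2}(1+|s|)^j)$. By Taylor's Theorem these terms are negligible.
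\end{proof}

\subsection{Cancellation in the sum over $c$}
Let $\omega_1$ be bounded and supported in $[1,2]$. Fix $\omega_2\in C_c^\infty(0,\infty)$ with $\omega_2=1$ on $[\frac18,4]$, and set
\[
\Sigma(u):=\sum_{c\ge1}c^{-2iu}\int_0^\infty A(c,t)\,\omega_1\left(\frac tY\right)\omega_2\left(\frac{N^2Y}{c^2t}\right)\frac{dt}t.
\]

\begin{proposition}\label{P:main}
Let $0<Y\le\Delta$ and $T\ge1$, and put $L:=\sqrt{\frac n{N^2Y}}$ and $H:=T+L^2$. Then
\[
\frac1T\int_{T\le1+|u|\le2T}|\Sigma(u)|^2du\lessapprox N^2H\left(1+(HY)^{2\delta-\frac12}\right)\min\left(n^{2\theta},1+\frac{\sqrt n}{(T+L)^2}\right).
\]
For $Y=1$, the same bound holds with $A_0(c)$ in place of $A(c,t)$.
\end{proposition}

\begin{proof}
Form $P_\lambda$ with the data $(\omega_1,Y,\Delta H)$ in place of $(\omega,Y,D)$, and $P_{1_\Gamma}$ with the data $(\omega_2,\frac1{N^2Y},\Delta)$. The function $\vartheta(\sg):=(\Theta|_{3/2}\sg)(i)$ is bounded and transforms by the same character as $P_\lambda$. Hence
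\begin{equation}\label{E:CS}
I(u):=\int_{\Gamma\backslash\GG}P_{1_\Gamma}(\sg)\left(P_\lambda\overline\vartheta\right)(\sg\sS)d\sg\ll\|P_{1_\Gamma}\|\,\|P_\lambda\|.
\end{equation}
By Lemma \ref{L:norm}, it suffices to show that $I(u)=\Sigma(u)+O(1)$.

We unfold $P_{1_\Gamma}$ and insert the series $P_\lambda$. Since $\lambda_\s\overline{\vartheta(\s\,\cdot)}$ does not change if $\s$ is multiplied by a central element, we may compute in $\operatorname{PSL}_2(\R)$. Terms with $c=0$ have $\lambda_\s=0$. For $c>0$ and $\rho:=1+vv_1$, multiplying matrices gives
\[
\s^{-1}\left[\frac ac-\frac{\rho v_1}{c^2t},\frac{\rho^2}{c^2t},v\right]\sS=\left[-\frac dc-\frac{vt}\rho,t,v_1\right].
\]
In these coordinates the Haar measure is $\rho^{-2}t^{-1}dt\,dv_1\,dv$. Therefore
\begin{multline*}
I(u)=\sum_{c\ge1}c^{-2iu}\suma\lambda_\s e\left(\frac{md-na}c\right)\\
\times\int_0^\infty\omega_1\left(\frac tY\right)\iint_{\R^2}\Xi\left(\frac{v_1}{\Delta H},\frac v\Delta\right)\psi(v_1)\psi(v)dv_1\,dv\,\frac{dt}t,
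\end{multline*}
where
\begin{multline*}
\Xi(v_1,v):=\rho^{2iu-2}\,\omega_2\left(\frac{\rho^2N^2Y}{c^2t}\right)e\left(\frac{n\rho v_1}{c^2t}+\frac{mvt}\rho\right)\\
\times\frac{t^{\frac34}}{(1-iv_1)^{\frac32}}\,\overline{\Theta_\s\left(-\frac dc-\frac{vt}\rho+\frac{it}{1+iv_1}\right)}.
\end{multline*}
Replacing $\Xi$ by $\Xi(0,0)$ gives exactly $\Sigma(u)$.

To bound the error, note that only $c\asymp N$ occur, so $|u|+\frac n{c^2t}\ll H$. By Cauchy's estimates and cuspidality, $y^{\frac34+j}\Theta_\s^{(j)}(\tau)\ll_je^{-y/5}$. Thus all derivatives of $\Xi(\frac{v_1}H,v)$ are bounded for $|v_1|,|v|\le\frac12$. By Taylor's Theorem and the choice of $\psi$, the error is $O(N^2\Delta^{-J})=O(1)$.

For $A_0(c)$, replace $(\lambda,m,\vartheta)$ by $(\alpha,\frac1{36},1)$.
\end{proof}

Let $V$ be smooth and supported in $[\frac12,2]$, with $V^{(j)}\ll_j1$, and define
\[
\CD(u):=\sum_{c\ge1}\CA(c)V\left(\frac cN\right)c^{-2iu}.
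\]

\begin{corollary}\label{C:D}\leavevmode
\begin{enumerate}
\item For $T\ge1$, we have
\[
\frac1T\int_{-T}^T|\CD(u)|^2du\lessapprox N^2\left(1+\frac{\sqrt n}N\right)\left(T+n^{2\beta}\right).
\]
\item We have $\CD(0)\ll_nN^{1+\e}$. If $\CA$ is given by \eqref{E:CA} with $W$ supported in $(0,Y_1]$, where $\frac1N\le Y_1\le1$, then $\CD(0)\ll_nN^{1+\e}Y_1^{\delta/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{E:triv}, $\CD(u)\lessapprox N^{\frac32}$, so we may assume that $n\le N^3$. By Lemma \ref{L:A}, the range $t>\Delta$ in \eqref{E:CA} is negligible, and a range $t\le Y_0$ contributes $\lessapprox N^2\sqrt{Y_0}$ to $\CD(u)$. We take $Y_0:=n^{\frac13}N^{-2}$, which gives $Nn^{\frac16}$.

Split the remaining range into pieces $Y<t\le2Y$; for $A_0$ there is a single piece with $Y=1$. In all cases $L\le n^{\frac13}$. By Mellin inversion of $V$, each piece is the convolution of $Y^{\frac14}\Sigma$ with a rapidly decreasing function. For $|u|\ge N$, Lemma \ref{L:A} gives $Y^{\frac14}\Sigma(u)\lessapprox N^{\frac32}$, which is enough. Otherwise we use Proposition \ref{P:main} together with
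\begin{align*}
\sqrt YH\left(1+(HY)^{-\frac12}\right)&\lessapprox\left(1+\frac{\sqrt n}N\right)(T+L),\\
(T+L)\min\left(n^{2\theta},1+\frac{\sqrt n}{(T+L)^2}\right)&\le T+L+n^{\frac14+\theta}.
\end{align*}

(2) The first bound follows from the same convolution. For the second, take $Y_0:=N^{-2-\delta}$, so that $t\le Y_0$ contributes $\lessapprox N^{1-\frac\delta2}$. For $Y_0\le Y\le Y_1$, use
\[
\sqrt YH\left(1+(HY)^{2\delta-\frac12}\right)\ll HY^{2\delta}\ll_nTY_1^{2\delta}+N^{-3\delta}.\qedhere
\]
\end{proof}

\section{The upper bounds}\label{S:up}

Choose $V$ such that $\sum_QV(c/Q)=1$ for $c\ge1$, where $Q$ runs over $1,2,4,\dots$. We apply Corollary \ref{C:D} with $Q$ in place of $N$.

\begin{proof}[Proof of Theorem \ref{T:point}]
We first show that, for all $X$,
\begin{equation}\label{E:sharp}
\sum_{c>X}\CA(c)V\left(\frac cQ\right)\ll(nQ)^\e Q\left(1+\frac{\sqrt n}Q\right)^{\frac12}\left(Q^{\frac16}+n^\beta\right).
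\end{equation}
We may assume that $X\asymp Q$. With $T_0:=Q^{\frac13}$, replace the indicator function of $c>X$ by
\[
\frac1{2\pi i}\int_{\re(s)=1}\left(\frac cX\right)^s\frac{T_0\left(1-e^{-s/T_0}\right)}{s^2}ds.
\]
This lies in $[0,1]$ and differs from the indicator function only for $X<c<Xe^{1/T_0}$. By \eqref{E:flat} and \eqref{E:triv}, the error is $O((nQ)^\e Q^{\frac76})$. The kernel is $O(\min(|s|^{-1},T_0|s|^{-2}))$. So \eqref{E:sharp} follows from Corollary \ref{C:D} (1) and the Cauchy--Schwarz inequality on dyadic ranges of $|s|$.

Now $R(n,N)=\sum_{c>N}T_c(n)$ is a superposition of sums of the terms \eqref{E:super}. The weight $c^{-2}B(\mu,n/c^2)$ is positive and decreasing in $c$. By \eqref{E:B}, it is $O(Q^{-2}e^{\kappa\sqrt n/N}(1+\sqrt n/Q)^{-\frac32})$ for $c>N$ with $c\asymp Q$. Partial summation in \eqref{E:sharp} and summation over $Q>\frac N2$ complete the proof.
\end{proof}

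\begin{proof}[Proof of Theorem \ref{T:fixed} {\rm(1)}]
For $Q\ge\frac X2$, let $E_Q(N):=\sum_{c>N}T_c(n)V(c/Q)$. By Plancherel's Theorem,
\[
\int_0^\infty|E_Q(N)|^2dN=\frac1{2\pi}\int_\R\Bigg|\sum_cT_c(n)V\left(\frac cQ\right)c^{\frac12+iu}\Bigg|^2\frac{du}{\frac14+u^2}.
\]
As $Q\gg\sqrt n$, the factor $B(\mu,n/c^2)$ can be absorbed into $V$. We use Corollary \ref{C:D} (1) for $|u|\le Q$ and \eqref{E:triv} for $|u|>Q$. This bounds the integral by $O(n^{2\beta}Q^{-1+\e})$. Since $E_Q$ is constant on $(0,\frac Q2]$, its mean square over $[X,2X]$ is $O(n^{2\beta}Q^{-2+\e})$ for every $Q\ge\frac X2$. Now sum over $Q$ using Minkowski's inequality.
\end{proof}

\section{The lower bound for fixed $n$}\label{S:low}

In this section implied constants may depend on $n$. We show that smoothed sums of the terms $cT_c(n)$ are asymptotic to an almost periodic function of the logarithm of their length, and that this function is not always zero.

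\subsection{The Kuznetsov formula}
By \eqref{E:T}, $T_c(n)=c^{-2}\CB(c)+O(c^{-3})$, where
\[
\CB(c):=\suma e\left(-\frac{na}c\right)\Phi_\s\left(-\frac dc,0\right).
\]
Let $\sum_\mu b_\mu(\s)e(-\mu x)$ be the Fourier series of $\Phi_\s(x,0)$. The frequencies are $\frac1{36}$ and the numbers $\mu=m+\frac{r^2}{24}$, so $O(\sqrt M)$ of them lie below $M$. By \eqref{E:Phi}, there are constants $C_m$ such that
\begin{equation}\label{E:b}
b_\mu(\s)=C_m\lambda_\s\overline{\epsilon_\s(r)}\,\frac r\mu+O\left(\mu^{-\frac32}\right).
\end{equation}
We count the frequency $\frac1{36}$ as part of the error term. By Lemma \ref{L:Weil},
\begin{equation}\label{E:Smu}
S_\mu(c):=\suma b_\mu(\s)e\left(\frac{\mu d-na}c\right)\ll\mu^{-\frac12}c^{\frac12+\e}\sqrt{c^\flat}.
\end{equation}

Let $u_j$ run over an orthonormal basis of Maass cusp forms and over the Eisenstein series for $\Gamma$, with spectral parameters $t_j\ge0$ and spectral measure $dj$. Write the non-constant Fourier terms of $u_j(\s\tau)$ as
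\[
\rho_j(\s,\mu)\sqrt{y\cosh(\pi t_j)}K_{it_j}(2\pi|\mu|y)e(\mu x).
\]
By \cite[Theorem 2]{DI}, for $T\ge1$,
\begin{equation}\label{E:DI}
\int_{t_j\le T}|\rho_j(\s,\mu)|^2dj\ll T^2+|\mu|^{1+\e}.
\end{equation}
For Eisenstein series, the formulas in terms of divisor sums and Dirichlet $L$-values (see \cite{Yo}) give $\rho_j(\s,\mu)\ll(|\mu|(1+t_j))^\e$. Put
\[
\rho_j:=\rho_j(1,n),\qquad\gamma_j(\mu):=\sum_{\s\in\Gamma\backslash\MM}b_\mu(\s)\overline{\rho_j(\s,-\mu)},\qquad\xi_\mu:=2\pi\sqrt{\mu n}.
\]
The Kuznetsov formula for indices of opposite signs (\cite[Theorem 1]{DI}, \cite[Chapter 9]{Iw}), summed over the cusps, reads
\begin{equation}\label{E:Kuz}
\sum_{c\ge1}\frac{S_\mu(c)}c\Omega\left(\frac{\xi_\mu}c\right)=\int\rho_j\gamma_j(\mu)h(t_j)dj.
\end{equation}
It holds in each of the following situations, with absolute constants $C_1,C_2\ne0$.
\begin{itemize}
\item[(i)] $\Omega\in C_c^\infty(0,\infty)$ and $h(t)=C_1\cosh(\pi t)\int_0^\infty K_{2it}(2\xi)\Omega(\xi)\frac{d\xi}\xi$.
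\item[(ii)] $h$ is even, holomorphic, and rapidly decreasing in $|\im(t)|\le\frac34$, and
\[
\Omega(\xi)=C_2\int_\R K_{2it}(2\xi)h(t)t\sinh(\pi t)dt.
\]
\end{itemize}

\subsection{The sum over $\mu$}
We truncate the sum over $\mu$ by means of
\[
\Upsilon(y):=\frac1{2\pi i}\int_{\re(z)=2}\Gamma(z)e^{z^2}y^{-z}dz=\int_0^\infty e^{-yY}dp(Y),
\]
where $p$ is the log-normal probability measure with $\int Y^{-z}dp(Y)=e^{z^2}$. Let
\[
L_j^\pm(M):=\sum_\mu\gamma_j(\mu)\mu^{\mp it_j}\Upsilon\left(\frac\mu M\right).
\]

\begin{lemma}\label{L:L}
There exist $\delta'>0$ and numbers $L_j^\pm$ such that, for $M,T\ge1$,
\[
\Bigg(\int_{T\le1+t_j\le2T}\left|L_j^\pm(M)-L_j^\pm\right|^2dj\Bigg)^{\frac12}\ll TM^{-\frac29}+e^{-T}M^{-\delta'}.
\]
\end{lemma}

\begin{proof}
The error term of \eqref{E:b} gives an absolutely convergent series. By \eqref{E:DI} and $1-\Upsilon(y)\ll y^{\frac29}$, it contributes $O(TM^{-\frac29})$. We may thus replace $b_\mu$ by the main term of \eqref{E:b}. For $\re(s)=2$, set
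\[
D_j(s):=\sum_\mu\gamma_j(\mu)\mu^{-s},\qquad P(\tau,s):=y^{\frac34}\sum_{\s\in\MM/\langle\sU\rangle}C_m\lambda_\s\left(y^se(-m\overline\tau)\right)\Big|_{\frac32}\s^{-1}.
\]
Unfolding shows that $\langle y^{\frac34}\overline\Theta P(\cdot,s),u_j\rangle$ is a non-zero constant times
\begin{equation}\label{E:unfold}
(4\pi)^{-s}D_j(s)\sqrt{\cosh(\pi t_j)}\,\frac{\Gamma(s+1+it_j)\Gamma(s+1-it_j)}{\Gamma\left(s+\frac32\right)}.
\end{equation}

The function $P$ is a sum of three Selberg Poincar\'e series $P_m$ of weight $\frac32$ and index $-m$. We continue them as in \cite{GS}. With $w:=s+\frac34$ and $\Delta_{3/2}:=y^2(\partial_x^2+\partial_y^2)-\frac32iy\partial_x$, we have
\[
\left(\Delta_{3/2}+w(1-w)\right)P_m(\cdot,s)=-4\pi m\left(w+\tfrac34\right)P_m(\cdot,s+1),
\]
and $\|P_m(\cdot,s+1)\|\ll1$ for $-\frac14\le\re(s)\le2$. The spectrum of $-\Delta_{3/2}$ lies in $[\frac3{16},\infty)$ and is finite below $\frac14$. The eigenvalue $\frac3{16}$ belongs to holomorphic cusp forms, which are orthogonal to $P_m$ because its index is negative.

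Hence there is a $\delta'\in(0,\frac29)$ with the following property. Let $\mathcal C$ be the line $\re(s)=-\frac29$, with the part $|\im(s)|\le1$ replaced by a rectangular detour along $\re(s)=-\delta'$. Then $P(\cdot,s)$ is holomorphic in $s$ between $\mathcal C$ and $\re(s)=2$. The resolvent has norm $O(|s|^{-1})$ there for $|\im(s)|\ge1$, so $\|P(\cdot,s)\|\ll1$.

Since $\Theta$ is a cusp form, \eqref{E:unfold} continues every $D_j$ to this region, with at most exponential growth. Bessel's inequality and Stirling's formula give
\begin{equation}\label{E:Bessel}
\int|D_j(s)|^2e^{-\pi\left||\im(s)|-t_j\right|}dj\ll1+|s|\qquad(s\in\mathcal C).
\end{equation}
Let $L_j^\pm:=D_j(\pm it_j)$. Shifting the contour, we obtain
\[
L_j^\pm(M)-L_j^\pm=\frac1{2\pi i}\int_{\mathcal C}D_j(s)M^{s\mp it_j}\Gamma(s\mp it_j)e^{(s\mp it_j)^2}ds.
\]
Now apply the Cauchy--Schwarz inequality and \eqref{E:Bessel}. The detour contributes $O(e^{-T}M^{-\delta'})$ and the rest of $\mathcal C$ contributes $O(TM^{-\frac29})$.
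\end{proof}

The case $M=1$ and \eqref{E:DI} show that $\int_{t_j\le T}|L_j^\pm|^2dj\ll T^2$.

\begin{proposition}\label{P:ap}
Let $\phi\in C_c^\infty(0,\infty)$, and suppose that $\widetilde\phi(s):=\int_0^\infty\phi(y)y^{s-1}dy$ vanishes at $s=0$. Then, as $X\to\infty$,
\[
\sum_{c\ge1}\frac{\CB(c)}c\phi\left(\frac cX\right)=\frac{C_1}2\sum_\pm\sum_{u_j\,\mathrm{cuspidal}}\rho_jL_j^\pm\cosh(\pi t_j)\Gamma(\pm2it_j)\widetilde\phi(\pm2it_j)\left(\frac X{2\pi\sqrt n}\right)^{\pm2it_j}+o(1),
\]
and the series converges absolutely.
\end{proposition}

\begin{proof}
Let $M:=\sqrt X$. Multiplying each $b_\mu$ by $e^{-2\pi\mu Y}$ amounts to restricting the inner integral of \eqref{E:Phi} to $t>Y$ and inserting the factors $e^{-2\pi Y/36}$ and $e^{-2\pi(m-\xi^2)Y}$, which are $1+O(Y)$. If $Y\le X^{-\frac14}$, then by Corollary \ref{C:D} (2) this changes the left-hand side by $O(X^{\e-\frac\delta8})$. The weight $\Upsilon(\mu/M)$ is an average of such multipliers, in which $Y>X^{-\frac14}$ has probability $O(X^{-10})$. Hence we may replace $\CB(c)$ by $\sum_\mu\Upsilon(\mu/M)S_\mu(c)$.

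For each $\mu$ we apply \eqref{E:Kuz} (i). The Mellin--Barnes integral for $K_{2it}$ gives
\begin{align*}
h(t)&=\frac{C_1\cosh(\pi t)}{8\pi i}\int_{\re(s)=1}\Gamma\left(\frac s2+it\right)\Gamma\left(\frac s2-it\right)\widetilde\phi(s)\left(\frac X{\xi_\mu}\right)^sds\\
&=\frac{C_1}2\sum_\pm\cosh(\pi t)\Gamma(\pm2it)\widetilde\phi(\pm2it)\left(\frac X{\xi_\mu}\right)^{\pm2it}+O\Bigg(\frac{(\xi_\mu/X)^{\frac32}}{(1+t)^{\frac52}}\Bigg),
\end{align*}
on moving to $\re(s)=-\frac32$. By \eqref{E:DI}, the error terms add up to $O(M^2X^{-\frac32})=o(1)$. In the main terms, the sum over $\mu$ produces $L_j^\pm(M)$, which Lemma \ref{L:L} lets us replace by $L_j^\pm$. The Eisenstein part then tends to $0$ by the Riemann--Lebesgue Lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T:fixed} (2)}
Suppose that the mean square is $o(X^{-2})$. For every $\phi$ as above, partial summation gives
\[
\sum_{c\ge1}\frac{\CB(c)}c\phi\left(\frac cX\right)=\int_0^\infty R(n,N)\frac d{dN}\left(N\phi\left(\frac NX\right)\right)dN+O\left(\frac1X\right)\to0.
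\]
An almost periodic function that tends to $0$ vanishes identically. So Proposition \ref{P:ap} implies that
\begin{equation}\label{E:vanish}
\sum_{\substack{u_j\,\mathrm{cuspidal}\\t_j=t}}\rho_jL_j^\pm=0\qquad\text{for all }t>0.
\end{equation}
We contradict this with a test function that isolates $c=1$. Let $T\to\infty$, and set $M:=T^{\frac73}$, $\varpi(t):=t^4e^{-t^2}$, and
\[
k(t):=\frac{T^{-\frac12}\varpi(t/T)}{t\sinh(\pi t)\Gamma\left(\frac12-2it\right)},\qquad h(t):=k(t)\xi_\mu^{-2it}+k(-t)\xi_\mu^{2it}.
\]
Then $k(0)=0$, and $k(t)\ll T^{-\frac92}(1+|t|)^3e^{-t^2/T^2}$ on $\R$. We apply \eqref{E:Kuz} (ii), multiply by $\Upsilon(\mu/M)$, and sum over $\mu$.

The spectral side becomes
\[
\sum_\pm\int\rho_jL_j^\pm(M)k(\pm t_j)\left(2\pi\sqrt n\right)^{\mp2it_j}dj.
\]
Its Eisenstein part is $O(T^{-\frac12+\e})$. In the cuspidal part, \eqref{E:vanish} allows us to subtract $L_j^\pm$ from $L_j^\pm(M)$. By Lemma \ref{L:L} and \eqref{E:DI}, this part is $O(T^{\frac12}M^{-\frac29})=O(T^{-\frac1{54}})$. So the spectral side tends to $0$.

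For the other side we use Basset's formula
\[
K_{2it}(2\xi)=\frac{\Gamma\left(\frac12-2it\right)\xi^{2it}}{2\sqrt\pi}\int_\R\frac{e^{2i\xi v}}{(1+v^2)^{\frac12-2it}}dv
\]
on the line $\im(t)=\frac14$, where it converges absolutely. With $\check\varpi(s):=\int_\R\varpi(t)e^{2its}dt$, we obtain
\begin{equation}\label{E:Omega}
\Omega\left(\frac{\xi_\mu}c\right)=C_2\sqrt{\frac T\pi}\int_\R e^{\frac{2i\xi_\mu v}c}\check\varpi\left(T\log\left(\frac{1+v^2}c\right)\right)\frac{dv}{\sqrt{1+v^2}}.
\end{equation}

First let $c\ge2$. The integral in \eqref{E:Omega} equals $\int_\R\check\varpi(Ts)F(s)ds$, where $F(s):=0$ for $s\le-\log(c)$ and otherwise
\[
F(s):=\cos\left(\frac{2\xi_\mu}c\sqrt{ce^s-1}\right)\left(1-\frac{e^{-s}}c\right)^{-\frac12}.
\]
For $|s|\le\frac12$, the functions $F-1$, $F'$, and $F''$ are $O(\frac\mu c)$. Also $\int_\R|F(s)-1|e^{-2|s|}ds\ll\frac\mu c$. The function $\check\varpi$ has Gaussian decay, and its moments of orders $0$ and $1$ vanish. Subtracting $F(0)+F'(0)s$ thus gives $\Omega(\xi_\mu/c)\ll T^{-\frac52}\frac\mu c$. By \eqref{E:Smu}, the terms with $c\ge2$ contribute $O(MT^{-\frac52})=O(T^{-\frac16})$ in total.

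Now let $c=1$, and substitute $v\mapsto v/\sqrt T$ in \eqref{E:Omega}. The functions
\[
\check\varpi\left(T\log\left(1+\frac{v^2}T\right)\right)\left(1+\frac{v^2}T\right)^{-\frac12}
\]
are bounded in the Schwartz space and tend to $\check\varpi(v^2)$. Hence the weights $\Upsilon(\mu/M)\Omega(\xi_\mu)$ have uniformly bounded variation in $\mu$. For each fixed $\mu$, they tend to
\[
\frac{C_2}{\sqrt\pi}\int_\R\check\varpi\left(v^2\right)dv=\frac{C_2}2\int_\R\frac{\varpi(t)}{\sqrt{|t|}}dt\ne0.
\]
By \eqref{E:S} and \eqref{E:Phi},
\[
\sum_\mu S_\mu(1)=\frac{\pi^2}{18}+\frac{2\pi}{\sqrt6}\sum_{r\ge1}(-1)^{r-1}\left(\frac r3\right)\int_{-\frac16}^{\frac16}\frac{r\left(\frac1{36}-\xi^2\right)}{\frac{r^2}6+\xi^2}d\xi.
\]
The integrals decrease to $0$, and the signs $1,1,0,-1,-1,0,\dots$ have bounded non-negative partial sums. So this series converges to a positive number. By partial summation, the terms with $c=1$ have a non-zero limit. This contradicts the fact that the spectral side tends to $0$.\qed

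\section{The mean square over $n$}\label{S:mean}

\begin{proof}[Proof of Theorem \ref{T:mean}]
Let $E:=e^{\kappa\sqrt Z/N}$. Up to a constant, the Taylor coefficients of $\Phi_\s(x,X)$ in $X$ are bounded by those of $B(\frac1{12},X)$. Let $Q\ge N$, and let $I$ be a set of integers in $(Q,2Q]$. We apply the large sieve inequality to each Taylor coefficient in \eqref{E:T} and use Minkowski's inequality. This gives
\[
\sum_{n\le Z}\Bigg|\sum_{c\in I}T_c(n)\Bigg|^2\ll\left(Z+Q^2\right)\frac{\#I}{Q^3}E^2.
\]
Every interval in $(Q,2Q]$ is a union of $O(\log(Q))$ binary blocks, with at most two of each length. Therefore
\[
\sum_{n\le Z}\max_{Q\le N'\le2Q}\Bigg|\sum_{N'<c\le2Q}T_c(n)\Bigg|^2\ll\log(Q)^2\left(1+\frac Z{Q^2}\right)E^2.
\]
We use this for $Q=2^iN\le Z^2$, and \eqref{E:triv} for larger $c$. The upper bound follows.

For the lower bound, fix a small $\e>0$. Let $I$ be the set of integers in $(N,N+N^{1-\e}]$, let $\ell:=Z^{1-\frac\e8}$, and fix a smooth non-zero function $W\ge0$ supported in $[0,1]$. Then
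\[
\sum_{n\le Z}R^*(n,N)^2\gg\sum_nW\left(\frac{Z-n}\ell\right)\Bigg|\sum_{c\in I}T_c(n)\Bigg|^2.
\]
Here $\frac{\sqrt n}c=\frac{\sqrt Z}N+o(1)$. Insert \eqref{E:T} and expand the square as a sum over pairs $\frac ac,\frac{a'}{c'}$.

The $j$-th derivative of $\Phi_\s(-\frac dc,\frac n{c^2})$ in $n$ is $O_j(N^{-2j}E)=O_j(\ell^{-j}E)$. By Poisson summation, pairs at distance more than $Z^{\frac\e4-1}$ modulo $1$ are negligible. The remaining off-diagonal pairs satisfy $ac'-a'c\equiv h\ (\mathrm{mod}\ cc')$ with $0<|h|\le N^{\frac\e2+o(1)}$. For given $c,c',h$, this congruence has at most $\gcd(c,c')$ solutions, and it has none unless $\gcd(c,c')\mid h$. So there are at most $N^{2-\frac{3\e}2+o(1)}$ such pairs. They contribute at most $\ell E^2N^{-2-\frac{3\e}2+o(1)}$.

On the diagonal we keep only the terms with $\gcd(c,6)=3$, and we choose $d$ even. Then $\s\in\Gamma_0(2)\sS$, so $\Theta_\s$ is a root of unity times $\Theta_\sS$. By \eqref{E:Phi},
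\[
|\Phi_\s(x,X)|\gg|\Psi_X(x)|\int_{\xi^2<\frac1{12}}B\left(\tfrac1{12}-\xi^2,X\right)d\xi,\qquad\Psi_X(x):=\int_0^\infty\Theta_\sS(x+it)p_X(t)dt,
\]
for a function $p_X$ with $e^{-\pi t/6}\le p_X(t)\le1$. The $\Psi_X$ are equicontinuous. By \eqref{E:S}, $|\Psi_X|$ has period $2$ and the first Fourier coefficient of $\Psi_X$ has modulus $\gg1$. Hence $|\Psi_X|\gg1$ on an interval of length $\gg1$, and such an interval contains $\gg\varphi(c)$ of the points $-\frac dc$. For $X=\frac n{c^2}$, the integral over $\xi$ is $EN^{o(1)}$.

The diagonal is therefore at least $\ell E^2N^{-2-\e+o(1)}$, and it dominates. As $\e$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:terms}]
The first claim follows from Theorem \ref{T:point}, since $\frac\kappa{12}<\frac{41}{128}$. For $N=C\frac{\sqrt Z}{\log Z}$ with $C>0$, the right-hand side of Theorem \ref{T:mean} is $Z^{\frac\kappa C-\frac12+o(1)}$.

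If $C>2\kappa$, then $N_0(n)\le N$ for all but $o(Z)$ integers $n\le Z$. Applying this with a slightly smaller $C$ on intervals $[(1-\e)Z,Z]$ gives the second claim. If $C<2\kappa$, then for each large $Z$ some $n\le Z$ has $N_0(n)>N$. These $n$ tend to infinity with $Z$, which gives the third claim.
\end{proof}

\end{document}
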